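# Degree distributions of sparse and scale-free graphons: limit laws and inference from a single graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunde and Lahiri proved a uniform central limit theorem for the degree distribution of sparse graphons. They left open two regimes: bounded average degree, and degrees of infinite variance. We find the limit laws in both, using two general theorems.

The first reduces the degree process of an arbitrary graphon to an i.i.d. sum plus edge noise, in supremum norm and with an explicit error. The second concerns any statistic with asymptotically local deletion effects, at bounded average degree and for any integrable kernel. Such a statistic is asymptotically normal, and its variance is consistently estimated by the vertex jackknife minus the edge jackknife.

For scale-free graphs we find stable, Poissonian and Gaussian phases. At bounded average degree we construct one Kolmogorov–Smirnov band that is asymptotically exact for both finite and infinite variance.

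## 1. Setting and previous work

Let $\xi_1,\dots,\xi_n$ be i.i.d. latent positions, and let $dx$ denote integration against their law. Let $\eta_{ij}=\eta_{ji}$ be independent uniform variables. Given a symmetric measurable $W$ with values in $[0,1]$, the graph $G$ has edge indicators $A_{ij}=1\{\eta_{ij}\le W(\xi_i,\xi_j)\}$ and degrees $D_i$. Put
$$N(k)=\#\{i:D_i\le k\}.$$

In the *sparse model*, $W=\min(\rho w,1)$, where $\rho=\rho_n\to0$ and $w\ge0$ is a fixed, nonzero, integrable kernel. Write $d(x)=\int w(x,y)\,dy$. *Bounded average degree* means $n\rho\to c\in(0,\infty)$. We absorb $c$ into $w$, so that $n\rho\to1$.

**Degree distributions.** Delmas, Dhersin and Sciauveau [8] proved a finite-dimensional CLT for smooth dense graphons. The best result for sparse graphons is the functional CLT of Lunde and Lahiri [16]. It assumes $n\rho/\log n\to\infty$, $w\in L^{2+\beta}$, $n\rho^{2+\beta}\to0$, $\inf w>0$, local moment bounds and Hölder regularity. Those authors pose bounded average degree and infinite variance as open problems, and expect non-Gaussian limits in both. Degree counts in Erdős–Rényi graphs are treated in [1], and the edge count of a heavy-tailed rank-one model in [12].

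**Other statistics at bounded average degree.** General CLTs are known for Erdős–Rényi graphs [1, 4] and for rank-one kernels with a third moment [18]. Beyond rank one, there are CLTs for subgraph counts [7] and for component statistics with finitely or countably many types [2, 17].

**Variance estimation.** Lin, Lunde and Sarkar [15] showed that the vertex jackknife is conservative in general, and consistent for count statistics in sufficiently dense graphs. Its bias has been analysed for dyadic averages [10] and for $U$-statistics of arrays [14]. Subsampling, the method proposed in [16], is unavailable at bounded average degree, since almost every vertex of a subsample of size $o(n)$ is isolated.

## 2. Results

### 2.1 Linearization for every graphon

Define
$$\bar W(x)=\int W(x,y)\,dy,\qquad \lambda(x)=n\bar W(x),\qquad \lambda_2(x)=n\int W(x,y)^2dy,$$
$$B_k(x)=P\{\mathrm{Bin}(n-1,\bar W(x))\le k\},\qquad b_k(x)=P\{\mathrm{Bin}(n-2,\bar W(x))=k\}.$$
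For a set $\mathcal R$ of positions, let
$$\phi_k(y)=(n-1)\int_{\mathcal R}W(x,y)b_k(x)\,dx,\qquad \sigma=E\max_k\Big(\sum_j\phi_k(\xi_j)^2\Big)^{1/2}.$$
Thus $\phi_k(y)$ is the expected number of neighbours of a vertex at $y$ that lie in $\mathcal R$ and have degree $k+1$. Write $\mathbb S[f]=\sum_j(f(\xi_j)-Ef(\xi_j))$, and let $\mathcal E=N-E[N\mid\xi_1,\dots,\xi_n]$ be the edge noise.

**Theorem 1.** *Let $n\ge8$ and $\epsilon\in[1/n,1/2]$. Let $W$ be any graphon, and let $\mathcal R$ be any measurable set on which $\lambda_2\le\epsilon(1+\lambda)$. Then*
$$N-EN=\mathcal E+\mathbb S[B]-\mathbb S[\phi]+R,$$
*where $E\|\mathcal E\|_\infty+E\|\mathbb S[B]\|_\infty\le C\sqrt n$ and, for every $k^*\le\infty$,*
$$E\max_{k\le k^*}|R(k)|\le C\epsilon^{1/4}(\log n)^6(\sqrt n+\sigma)+2nP(\xi_1\notin\mathcal R,\ D_1\le k^*).$$
*The constant $C$ is absolute.*

In applications we always take $\epsilon=(\log n)^{-25}$, so the first error term is $o(\sqrt n+\sigma)$. Symmetrization and Khinchine's inequality give
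$$\sigma\le CE\|\mathbb S[\phi]\|_\infty+\sqrt n\,\max_k kP(D_1=k).$$
If the last maximum stays bounded, the first error term is therefore $o(\sqrt n+E\|\mathbb S[\phi]\|_\infty)$, however heavy the tails are.

### 2.2 The Euler jackknife

Assume $n\rho\to1$. Let $T$ be an isomorphism-invariant graph statistic with values in a separable Hilbert space. A *site* $o$ is a vertex or a pair of vertices. Put $\Delta_o=T(G)-T(G-o)$, so that $\Delta_e=0$ for a non-edge $e$. With $\bar\Delta=n^{-1}\sum_v\Delta_v$, the *Euler jackknife* is
$$\hat V=\sum_{\text{vertices }v}(\Delta_v-\bar\Delta)^{\otimes2}-\sum_{\text{edges }e}\Delta_e^{\otimes2}.$$

A *field* is a random family $f=(f_o)$ that vanishes on non-edges. Its seminorm is given by
$$|||f|||^2=\limsup_n\frac1nE\sum_o\|f_o\|^2.$$
For $r\ge1$, the ball $\mathcal B_r(o)$ consists of $o$ and all edges with an endpoint at distance less than $r$ from $o$. A field is *simple* if it is a fixed finite linear combination of indicators $1\{\mathcal B_r(o)\cong F\}$, where each $F$ is a finite graph rooted at a vertex or an edge. We call $T$ *quasi-local* if $\Delta$ is a $|||\cdot|||$-limit of simple fields.

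**Theorem 2.** *Let $w$ be any integrable kernel, let $n\rho\to1$, and let $T$ be quasi-local. There is a trace-class covariance operator $\Sigma$ such that*
$$n^{-1/2}(T-ET)\Rightarrow\mathcal N(0,\Sigma),\qquad \hat V/n\to\Sigma\ \text{ in trace norm, in probability.}$$

The estimator has no tuning parameter and does not estimate $w$. The subtraction is necessary. For the edge count of $G(n,c/n)$, the vertex jackknife is asymptotic to $cn$, while the variance is asymptotic to $cn/2$.

If $w$ is bounded, then $\sum_vg(\mathcal B_r(v))$ is quasi-local whenever $g$ is polynomially bounded in the size of the ball. Indeed, $\Delta_o$ is then a function of $\mathcal B_{2r+1}(o)$ with bounded moments. This covers neighbourhood counts, joint degree counts and spectral moments.

### 2.3 Bounded average degree

Let $\mathsf p_k(x)=e^{-d(x)}d(x)^k/k!$ and $\phi^\infty_k(y)=\int w(x,y)\mathsf p_k(x)\,dx$. Then $\phi^\infty(y)/d(y)$ is a probability vector describing the degrees of the neighbours of $y$.

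Let $\alpha\in(1,2)$ and let $\Gamma$ be a law on the unit ball of $\ell^2$. Let $\Pi$ be a Poisson process with intensity $\nu=\alpha r^{-\alpha-1}dr\,\Gamma(d\gamma)$, and let $r_{\max}$ be its largest $r$-coordinate. Define the $\alpha$-stable vector
$$\mathcal Y_{\alpha,\Gamma}=\int r\gamma\,d(\Pi-\nu).$$
We say that $\zeta\ge0$ *has index $\alpha$* if $P(\zeta>s)$ is regularly varying with exponent $-\alpha$. Its *scale* $a_n$ is defined by $nP(\zeta>a_n)\to1$.

**Theorem 3.** *Let $n\rho\to1$.*

*(a) Suppose only that $Ed(\xi)^2<\infty$. Then $n^{-1/2}(N-EN)\Rightarrow\mathcal N(0,\Sigma)$ in $\ell^2$, hence in $\ell^\infty$. With $D\sim\mathrm{Poisson}(d(\xi))$ given $\xi$,*
$$\Sigma(k,l)=\mathrm{Cov}\big(1\{D\le k\}-\phi_k^\infty(\xi),\ 1\{D\le l\}-\phi_l^\infty(\xi)\big)+\iint w(x,y)\mathsf p_k(x)\mathsf p_l(y)\,dx\,dy.$$

*(b) Suppose that $d(\xi)$ has index $\alpha\in(1,2)$ and scale $a_n$, and that $w\in L^p$ for some $p>2-1/\alpha$. Suppose that the law of $\phi^\infty(\xi)/d(\xi)$ given $d(\xi)>s$ converges weakly on $\ell^2$ to $\Gamma$ as $s\to\infty$. Then, in $\ell^\infty\times\mathbb R$,*
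$$a_n^{-1}(N-EN,\ \max_iD_i)\Rightarrow(-\mathcal Y_{\alpha,\Gamma},\ r_{\max}).$$

*If $\rho=1/n$, then $EN(k)$ may be replaced by the mixed Poisson value $n\sum_{l\le k}E\mathsf p_l(\xi)$. This holds in (b), and in (a) provided $w\in L^{3/2}$.*

Since $\alpha>2-1/\alpha$, part (b) covers every Chung–Lu kernel $w=\theta\theta'$ whose weights have index $\alpha$. These are the power laws with degree exponent $\alpha+1\in(2,3)$. There $\Gamma$ is the point mass at the vector $((k+1)P(D=k+1)/ED)_k$.

### 2.4 Growing average degree

Consider degree-corrected kernels
$$w(\xi,\xi')=\theta\theta'S(z,z'),\qquad \xi=(\theta,z),$$
with $\theta$ and $z$ independent. Assume the following.

- $S$ is symmetric, measurable and bounded, and $\bar S(z)=\int S(z,z')\,dz'$ is bounded away from zero. No continuity is required, so degree-corrected block models are included.
- $E\theta=1$ and $\theta\ge\theta_0>0$. The density $h$ of $\theta$ is continuous on $\mathbb R$, and $s^2h(s)$ is bounded.
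- $n\rho\to\infty$, and $\rho\le n^{-2\delta}$ for some $\delta\in(0,1/4]$.

Let $X_n(t)=(N-EN)(\lfloor n\rho t\rfloor)\,1\{n\rho t\le n^{1-\delta}\}$. For $\tau\ge0$, with $1/0=\infty$, put
$$\Psi^\tau_{r,z'}(t)=\int\frac{h(t/\bar S(z))}{\bar S(z)}\min\Big(\frac{rtS(z,z')}{\bar S(z)},\frac1\tau\Big)dz.$$
For Chung–Lu graphs this is $h(t)\min(rt,1/\tau)$.

**Theorem 4.** *The following limits hold in $\ell^\infty[0,\infty)$.*

*(i) If $E\theta^2<\infty$, then $X_n/\sqrt n$ converges to the centred Gaussian process with the covariance of $t\mapsto1\{d(\xi)\le t\}-\Psi^0_{\theta,z}(t)$.*

*Now let $\theta$ have index $\alpha\in(1,2)$ and scale $a_n$, and let $\Pi$ be Poisson with intensity $\nu=\alpha r^{-\alpha-1}dr\,dz'$.*

*(ii) If $\rho a_n\to\tau<\infty$, then $X_n/a_n\Rightarrow-\int\Psi^\tau\,d(\Pi-\nu)$. For $\tau=0$ this limit is $\alpha$-stable. For $\tau>0$ it is infinitely divisible with bounded jumps.*

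*(iii) If $\rho a_n\to\infty$, then $\rho X_n/\sqrt{nP(\theta>1/\rho)}$ converges to the centred Gaussian process with covariance $\int\Psi^1(t)\Psi^1(t')\,d\nu$.*

*The cutoff in $X_n$ can be dropped whenever $nP(D_1>n^{1-\delta})$ is of smaller order than the normalization. This is always so in (ii).*

For Pareto tails and $\rho=n^{-b}$, the transition is at $b=1/\alpha$. Sparser graphs have stable fluctuations of $N/n$, of order $n^{1/\alpha-1}$. Denser graphs have Gaussian fluctuations of order $n^{-1/2+b(2-\alpha)/2}$, despite the infinite variance. The same dichotomy is known for truncated heavy-tailed sums [5].

### 2.5 A confidence band that adapts to the tail

Fix a coverage level $q\in(0,1)$ and thresholds $u=u_n\to\infty$ with $u=n^{o(1)}$. Let $Z_v(k)$ be the number of neighbours of $v$ that have degree $k+1$. Define $\hat c$ from the observed graph as follows.

- If $\max_iD_i\le\sqrt n$, let $\hat V$ be the Euler jackknife of $T=(\#\{i:D_i>k\})_{k\ge0}$, and let $\hat V_+$ be its positive semidefinite part. Let $\hat c$ be the $q$-quantile of $\|\mathcal N(0,\hat V_+)\|_\infty$.
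- Otherwise, let $\hat\alpha=\log_2(\#\{D_i>u\}/\#\{D_i>2u\})$. Let $\hat\Gamma$ be the empirical law of $Z_v/D_v$ over the vertices with $D_v>u$. Let $\hat c$ be $\max_iD_i$ times the $q$-quantile of $\|\mathcal Y_{\hat\alpha,\hat\Gamma}\|_\infty/r_{\max}$, or $0$ if this is undefined.

**Theorem 5.** *Under the hypotheses of Theorem 3(a), or those of Theorem 3(b) with $\Gamma\ne\delta_0$,*
$$P(\|N-EN\|_\infty\le\hat c)\to q.$$
*The mixed Poisson centring may be used whenever Theorem 3 allows it.*

**Scope.** The band is proved only at bounded average degree. At growing degree, Theorem 1 applies to all kernels, but we evaluate the limit only for degree-corrected ones and centre at $EN$. Theorem 4(i) and the CLT of [16] therefore cover different classes of kernels.

## 3. Proof of Theorem 1

We use two known inequalities.

*Finner's inequality* [9]. Let $Y_1,\dots,Y_n\ge0$ be functions of independent variables, each variable being used by at most two of the $Y_i$. Then $E\prod Y_i\le\prod(EY_i^2)^{1/2}$. For bounded real $Y_i$, applying this to $e^{tY_i}$ and letting $t\to0$ gives
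$$\mathrm{Var}\sum Y_i\le2\sum\mathrm{Var}\,Y_i.\tag{1}$$

*The Burkholder–Rosenthal inequality* [11]. For martingale differences $m_j$ and $q\ge2$,
$$\Big\|\sum m_j\Big\|_{L^q}\le Cq\Big[\Big(\sum\big\|E(|m_j|^2\mid\mathcal F_{j-1})\big\|_{L^{q/2}}\Big)^{1/2}+\Big(\sum\|m_j\|_{L^q}^q\Big)^{1/q}\Big].\tag{2}$$

### 3.1 The edge noise

**Lemma 6.** *Condition on all positions, and let $\kappa=\max_kn^{-1}\sum_iP(D_i\le k)P(D_i\ge k)$. Then $E\|\mathcal E\|_\infty\le C\sqrt n(\kappa^{1/6}+n^{-1/4})$.*

*Proof.* Let $H(k)=n^{-1}\sum_iP(D_i\le k)$. Using fresh independent randomness, take $U_i$ uniform on $[H(D_i-1),H(D_i)]$. Then $\sum_iP(U_i\le t)=nt$. Moreover $\mathcal E(k)=\sqrt n\,a(H(k))$, where
$$a(t)=n^{-1/2}\Big(\sum_i1\{U_i\le t\}-nt\Big).$$

Each edge affects at most two of the $U_i$. By Finner's inequality, the centred count $Y$ of an interval of length $\ell$ satisfies $Ee^{sY}\le e^{Cn\ell s^2}$ for $|s|\le1$. For $\ell\ge1/n$, taking $s=\pm(n\ell)^{-1/2}$ gives $\|Y\|_{L^4}\le C\sqrt{n\ell}$. Hence, for $2^j\le n$, the largest increment of $a$ over the dyadic intervals of length $2^{-j}$ has $L^4$ norm at most $C2^{-j/4}$.

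By monotonicity of the count, the oscillation of $a$ within an interval of the finest such level is at most its absolute increment plus $Cn^{-1/2}$. Also $Ea(t)^2\le2\kappa$ by (1). Chaining from level $j$ gives
$$E\|a\|_\infty\le C(2^{-j/4}+2^{j/2}\sqrt\kappa).$$
Take $2^j\asymp\min(\kappa^{-2/3},n)$. ∎

Let $(\xi_j,D_j')$ be i.i.d. pairs with $D_j'\sim\mathrm{Bin}(n-1,\bar W(\xi_j))$ given $\xi_j$. Then
$$\mathbb S[B](k)=E\Big[\sum_j\big(1\{D_j'\le k\}-P(D_j'\le k)\big)\ \Big|\ \xi_1,\dots,\xi_n\Big].\tag{3}$$
The Dvoretzky–Kiefer–Wolfowitz inequality gives $E\|\mathbb S[B]\|_\infty\le C\sqrt n$. It remains to bound $R$.

### 3.2 A random mass function

Given $\xi_3,\dots,\xi_n$, let $\pi^x$ be the mass function of a sum of independent Bernoulli variables with parameters $W(x,\xi_l)$, $3\le l\le n$. Thus $E\pi^x(k)=b_k(x)$.

For a finitely supported sequence $g$ with Fourier transform $\hat g$, define the Hilbert norm
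$$\|g\|_*^2=\int_{-\pi}^{\pi}(|u|+1/n)\,|\hat g(u)|^2du.$$
Put $L=\log n$. Fourier inversion and Cauchy–Schwarz give $\|g\|_\infty^2\le CL\|g\|_*^2$.

Let $I_k=\{l\ge0:|\sqrt l-\sqrt k|\le3L\}$. Let $\bar b_k$ and $\bar\phi_k$ be the averages of $b_l$ and $\phi_l$ over $l\in I_k$. We treat two blocks of indices, each with its own parameters $q$ and $\chi$:

| Block | $q$ | $\chi$ |
|---|---|---|
| $0\le k<\epsilon^{-1/2}$ | $2$ | $L^2\epsilon^{1/2}$ |
| $\epsilon^{-1/2}\le k<n$ | $L$ | $L^5\epsilon^{1/4}$ |

**Lemma 7.** *For $x\in\mathcal R$ we have $E\|\pi^x\|_*^2\le C/(1+\lambda(x))$. On either block,*
$$\|\pi^x(k)-b_k(x)\|_{L^q}\le C\chi\,\bar b_k(x)+2n^{-4}.$$

*Proof.* We have $\hat\pi^x(u)=\prod_lX_l$, where the variables $X_l=1+W(x,\xi_l)(e^{iu}-1)$ are i.i.d. and $|X_l|\le1$. Also
$$E|X_l|^2=1-2(1-\cos u)(\lambda-\lambda_2)/n,\qquad \lambda-\lambda_2\ge\tfrac12(1+\lambda)-1.$$
Since $E|X_l|^q\le E|X_l|^2$, for $|u|\le\pi$ and $q\ge2$ we get
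$$\|X_l\|_{L^q}^{\,n-3}\le Ce^{-c(1+\lambda)u^2/q}.\tag{4}$$
Taking $q=2$, squaring and integrating proves the first claim, because $\lambda\le n$.

The difference $\prod X_l-\prod EX_l$ is the sum of the martingale differences
$$X_3\cdots X_{l-1}(X_l-EX_l)(EX_l)^{n-l}.$$
We have $E|X_l-EX_l|^r\le|u|^r\lambda_2/n$ for $r\ge2$. By (2) and (4), the $L^q$ norm of the sum is at most
$$Cq|u|e^{-c(1+\lambda)u^2/q}(\lambda_2^{1/2}+\lambda_2^{1/q}).$$
Fourier inversion yields
$$\|\pi^x(k)-b_k(x)\|_{L^q}\le Cq^2\,\frac{\lambda_2^{1/2}+\lambda_2^{1/q}}{1+\lambda}.\tag{5}$$

Let $Y$ have mass function $b(x)$ and mean $m\le\lambda$. By Chernoff's bound, each of the events $\pm(\sqrt Y-\sqrt m)\ge t$ has probability at most $e^{-t^2}$.

Suppose first that $|\sqrt k-\sqrt m|>2L$. Since $0\le\pi^x\le1$, the left side of (5) is at most $2b_k(x)^{1/q}\le2n^{-4}$.

Otherwise $P(Y\in I_k)\ge1/2$, $\sqrt k\le3L\sqrt{1+\lambda}$ and $|I_k|\le CL^2\sqrt{1+\lambda}$. Therefore
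$$(1+\lambda)^{-1/2}\le CL^2\,\bar b_k(x).$$
On the first block, the remaining factor $(\lambda_2^{1/2}+\lambda_2^{1/q})/\sqrt{1+\lambda}$ is at most $2\sqrt\epsilon$. On the second block it is at most $2\sqrt\epsilon+(1+\lambda)^{-1/2}\le CL\epsilon^{1/4}$. Substituting in (5) finishes the proof. ∎

### 3.3 The remainder

Let $E_i$ integrate out $\xi_i$, and let $\nabla_i=I-E_i$. Put
$$Q_i(k)=P(D_i\le k\mid\xi_1,\dots,\xi_n)-B_k(\xi_i),\qquad G_i=1_{\mathcal R}(\xi_i)Q_i.$$
Then $E[G_i\mid\xi_i]=0$, and
$$R=\sum_i(Q_i-G_i)+R_1+R_2,\qquad R_1=\sum_i\nabla_iG_i,\qquad R_2=\sum_iE_iG_i+\mathbb S[\phi].$$
Both terms of $Q_i$ increase with $k$. So the first sum contributes at most $2nP(\xi_1\notin\mathcal R,D_1\le k^*)$.

Let $\pi_{ij}$ be the mass function of $D_i-A_{ij}$ given the positions. It does not involve $\xi_j$. As in [16], we use that $Q_i$ is affine in each edge probability. For $j\ne i$ this gives
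$$\nabla_jG_i=-1_{\mathcal R}(\xi_i)\big(W(\xi_i,\xi_j)-\bar W(\xi_i)\big)\pi_{ij}.\tag{6}$$

**The term $R_1$.** The $\nabla_i$ are commuting orthogonal projections, so
$$E\langle\nabla_iG_i,\nabla_jG_j\rangle_*=E\langle\nabla_i\nabla_jG_i,\nabla_i\nabla_jG_j\rangle_*\le\tfrac12E\big(\|\nabla_jG_i\|_*^2+\|\nabla_iG_j\|_*^2\big).$$
The Efron–Stein inequality, applied given $\xi_i$, shows that $E\|G_i\|_*^2\le\sum_{j\ne i}E\|\nabla_jG_i\|_*^2$. By (6) and Lemma 7,
$$E\|R_1\|_*^2\le2\sum_{i\ne j}E\|\nabla_jG_i\|_*^2\le Cn\int_{\mathcal R}\frac{\lambda_2}{1+\lambda}\,dx\le Cn\epsilon.$$
Thus $E\|R_1\|_\infty\le C\sqrt{n\epsilon L}$.

**A truncation.** Put $s=\sqrt n+\sigma$, $\Phi=\max_k\phi_k$ and $\mathcal A=\{\Phi\le2s\}$. We claim that
$$n\int_{\mathcal A^c}(1+\Phi)\,dy\le4s,\qquad n\int_{\mathcal A}(1+\bar\phi_k)^2dy\le12s^2.\tag{7}$$

Since $E\max_j\Phi(\xi_j)\le\sigma$, Markov's inequality gives $P(\xi_1\in\mathcal A)^n\ge1/2$. Restricting to the event that exactly one position lies outside $\mathcal A$ gives $\sigma\ge\frac n2\int_{\mathcal A^c}\Phi\,dy$. As $\Phi\ge1$ on $\mathcal A^c$, the first bound follows.

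For the second, let $V=\sum_j(\phi_k^21_{\mathcal A})(\xi_j)$ and $t^2=EV$. If $t\ge s$, then $EV^2\le t^4+4s^2t^2\le5t^4$. Hölder's inequality then gives
$$t^6\le(E\sqrt V)^2\,EV^2\le5\sigma^2t^4.$$
So $t^2\le5s^2$ in all cases. Averaging over $I_k$ by Jensen's inequality proves (7).

**The term $R_2$.** We have $ER_2=0$. Write $\pi_{ij}^x$ for $\pi_{ij}$ with $\xi_i=x$. By (6) and the definition of $\phi$,
$$\nabla_jR_2=-\sum_{i\ne j}\int_{\mathcal R}\big(W(x,\xi_j)-\bar W(x)\big)\big(\pi^x_{ij}-b(x)\big)dx.$$
With $\mathcal F_j$ generated by $\xi_1,\dots,\xi_j$, the martingale differences of $R_2$ are therefore $U_j(\xi_j)-\int U_j(y)\,dy$, where
$$U_j(y)=-\sum_{i\ne j}\int_{\mathcal R}W(x,y)\,E[\pi^x_{ij}-b(x)\mid\mathcal F_{j-1}]\,dx.$$
The random function $U_j$ is independent of $\xi_j$.

Fix a block $\mathcal K$ with parameters $q,\chi$. Lemma 7, Minkowski's inequality and $\epsilon\ge1/n$ give
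$$\|U_j(y)(k)\|_{L^q}\le C\chi(1+\bar\phi_k(y)),\qquad k\in\mathcal K.$$
Split $R_2=R'+R''$ by writing $U_j=U_j1_{\mathcal A}+U_j1_{\mathcal A^c}$. The triangle inequality and (7) give
$$E\max_{\mathcal K}|R''|\le2\sum_j\int_{\mathcal A^c}E\max_{\mathcal K}|U_j(y)|\,dy\le C|\mathcal K|^{1/q}\chi s.$$
On $\mathcal A$ we have $1+\bar\phi_k\le3s$. So (2) and (7) give
$$\|R'(k)\|_{L^q}\le Cq\chi\big[s+(12s^2(3s)^{q-2})^{1/q}\big]\le Cq\chi s.$$
Hence $E\max_{\mathcal K}|R_2|\le Cq|\mathcal K|^{1/q}\chi s$. This is at most $C\epsilon^{1/4}L^2s$ on the first block and $C\epsilon^{1/4}L^6s$ on the second. Finally, $R_2(k)=0$ for $k\ge n$. Theorem 1 follows. ∎

## 4. Proof of Theorem 2

The Hoeffding components of $T$ are indexed by graphs $H$. The vertex jackknife counts each component $v(H)$ times, and the edge jackknife counts it $e(H)$ times. We show that only trees contribute, and for a tree $v(H)-e(H)=1$.

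### 4.1 Approximation by tree counts

Given $\xi_1$, the degree $D_1$ is binomial with mean at most $2d(\xi_1)$ for large $n$. So the degrees are uniformly integrable. For any random vertex set $U$ and any $K$,
$$E\sum_{v\in U}D_v\le K\,E|U|+nE[D_1;D_1>K].\tag{8}$$
Iterating (8) shows that if $E|U|/n$ is small, then so is $1/n$ times the expected number of vertices and edges within distance $r$ of $U$. Taking $U$ to be the vertices of large degree shows that the sizes of $r$-balls are tight.

Let $G^M\subseteq G$ be generated by $\min(w,M)$ from the same variables $\xi,\eta$. For a connected rooted graph $F$, let $P_F(o)$ count the copies of $F$ in $G^M$ rooted at $o$.

**Lemma 8.** *Every real simple field is a $|||\cdot|||$-limit of linear combinations of fields $P_F$, with $F$ a tree and $M<\infty$.*

*Proof.* Consider $1\{\mathcal B_r(o)\cong F\}$. The expected number of edges of $G$ missing from $G^M$ is at most $n\|(w-M)_+\|_{L^1}$ for large $n$. By (8), we may replace $G$ by $G^M$ at a cost that tends to zero as $M\to\infty$.

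The graph $G^M$ is contained in an Erdős–Rényi graph $G(n,2M/n)$. Hence $E\sum_oP_{F'}(o)^4=O(n)$ for every connected $F'$, and $E\sum_oP_{F'}(o)=O(1)$ if $F'$ contains a cycle. By Cauchy–Schwarz, $|||P_{F'}|||=0$ in the latter case. In particular, we may assume that $F$ is a tree.

For a copy $t$ of $F$ rooted at $o$ in the complete graph, let $A_t=1\{t\subseteq G^M\}$. Let $X_t$ count the edges of $G^M$ outside $t$ that touch a vertex of $t$ at depth less than $r$. Our indicator equals $\sum_tA_t1\{X_t=0\}$. Bonferroni's inequalities give
$$\Big|1\{X_t=0\}-\sum_{j<m}(-1)^j\binom{X_t}j\Big|\le\binom{X_t}m\le2^{-m}3^{X_t}.$$
Moreover,
$$E\sum_o\Big(\sum_tA_t3^{X_t}\Big)^2\le E\sum_o\Big(P_F(o)^4+\sum_tA_t81^{X_t}\Big)=O(n).$$
The last step holds because, in $G(n,2M/n)$, the variable $X_t$ is independent of $A_t$ and is binomial with bounded mean. So the truncation error has seminorm $O(2^{-m})$.

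Each $\sum_tA_t\binom{X_t}j$ is a fixed linear combination of counts of connected rooted graphs. Those containing a cycle can be discarded. ∎

The number of copies of a fixed tree in $G^M$, divided by $n$, has convergent mean and variance $O(1/n)$. By Lemma 8, for every simple $f$ the averages $n^{-1}\sum_vf_v$ and $n^{-1}\sum_ef_e$ converge in $L^1$ to constants.

If $f$ is simple, then so is $f^{\otimes2}$. Also $\|a^{\otimes2}-b^{\otimes2}\|_{\rm tr}\le\|a-b\|(\|a\|+\|b\|)$. Approximating $\Delta$ by simple fields, we conclude that
$$\frac1n\sum_v\Delta_v,\qquad\frac1n\sum_v\Delta_v^{\otimes2},\qquad\frac1n\sum_e\Delta_e^{\otimes2}\quad\text{converge in }L^1\text{ to constants},\tag{9}$$
the last two in trace norm. Thus $\hat V/n$ converges in probability to a trace-class operator, which we call $\Sigma$.

### 4.2 Only trees contribute

We use a graph-indexed orthogonal decomposition, as in Janson and Nowicki [13]. Take the Hoeffding decomposition of $Y\in L^2$ with respect to all the variables $\xi_v,\eta_e$. To a set of these variables associate a graph $H$. Its edges are the pairs $e$ with $\eta_e$ in the set. Its vertices are the endpoints of these edges, together with the $v$ for which $\xi_v$ is in the set. Grouping terms gives an orthogonal sum $Y=\sum_HY_H$.

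In this section, $E_v$ integrates out $\xi_v$ and all $\eta_e$ with $e\ni v$, while $E_e$ integrates out $\eta_e$. With $\nabla_o=I-E_o$,
$$\nabla_oY=\sum_{H\ni o}Y_H.\tag{10}$$
Call $H$ *good for $o$* if $H$ is a tree containing $o$, or if $o$ is a vertex and $H$ is empty. Otherwise call $H$ *bad for $o$*.

**Lemma 9.** *If the real field $f$ is a $|||\cdot|||$-limit of simple fields, then*
$$\sum_o\ \sum_{H\text{ bad for }o}E(f_o)_H^2=o(n).$$

*Proof.* The left side is a squared seminorm bounded by $E\sum_of_o^2$. By Lemma 8, it suffices to treat $f_o=P_F(o)=\sum_tA_t$ with $F$ a tree.

Let $A_e$ now denote the edge indicators of $G^M$, with conditional means $p_e\le2M/n$. The component $(A_t)_H$ vanishes unless $H\subseteq t$. In that case it is an orthogonal projection of
$$\prod_{e\in H}(A_e-p_e)\prod_{e\in t\setminus H}p_e,$$
so its $L^2$ norm is $O(n^{e(H)/2-e(F)})$.

Let $m$ be the number of vertices of $H\cup o$. There are $O(n^{v(F)-m})$ copies $t$ rooted at $o$ that contain $H$. Since $v(F)-e(F)=1$, we get $E(f_o)_H^2=O(n^{2-2m+e(H)})$. There are finitely many isomorphism types of pairs $(o,H)$, and $O(n^m)$ pairs of each type. Each type therefore contributes $O(n^{2-(m-e(H))})$.

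Now $m-e(H)$ is the number of components of the forest that has the vertices of $H\cup o$ and the edges of $H$. If this number is $1$, then $H$ is good for $o$. This is clear when $o$ is a vertex. When $o$ is an edge, $H$ connects its endpoints inside the tree $t$, which forces $o\in H$. So each bad type contributes $O(1)$. ∎

### 4.3 The Stein identity

First let $T$ be real, and put $X=(T-ET)/\sqrt n$. We integrate by parts with discrete derivatives, in the spirit of [6]. Let $\psi$ have bounded first and second derivatives, and put
$$\delta_o=\psi(X)-\psi(X-\Delta_o/\sqrt n).$$
Since $T(G-o)$ is fixed by $E_o$,
$$\nabla_oX=n^{-1/2}\nabla_o\Delta_o,\qquad\nabla_o\psi(X)=\nabla_o\delta_o.$$
Also $\sum_oE\delta_o^2=O(1)$. By (10) and Lemma 9,
$$\sum_{H\text{ not a tree}}(v(H)+e(H))\,EX_H^2=o(1),\qquad\sum_H(v(H)+e(H))\,E\psi(X)_H^2=O(1).$$

For nonempty $H$, the quantity $|v(H)-e(H)-1|$ is at most $v(H)+e(H)$, and it vanishes on trees. Cauchy–Schwarz therefore gives
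$$\begin{aligned}E[X\psi(X)]&=\sum_H(v(H)-e(H))\,E[X_H\psi(X)_H]+o(1)\\&=\sum_vE[(\nabla_vX)\delta_v]-\sum_eE[(\nabla_eX)\delta_e]+o(1).\end{aligned}$$
Applied to the graphs $H$ not containing $o$, Lemma 9 also gives
$$\sum_vE(E_v\Delta_v-E\Delta_v)^2+\sum_eE(E_e\Delta_e)^2=o(n).$$
So we may replace $\sqrt n\,\nabla_vX$ by $\Delta_v-E\Delta_v$, and $\sqrt n\,\nabla_eX$ by $\Delta_e$.

By Taylor's theorem,
$$\sum_oE\Big(\delta_o-\frac{\Delta_o\psi'(X)}{\sqrt n}\Big)^2\le\frac Cn\sum_oE\Big[\Delta_o^2\min\Big(1,\frac{\Delta_o^2}n\Big)\Big].$$
This tends to zero because $\Delta$ is approximated by bounded fields. Using (9), we obtain
$$\begin{aligned}E[X\psi(X)]&=\frac1nE\Big[\psi'(X)\Big(\sum_v(\Delta_v-E\Delta_v)\Delta_v-\sum_e\Delta_e^2\Big)\Big]+o(1)\\&=\Sigma\,E\psi'(X)+o(1).\end{aligned}$$
Taking $\psi(x)=x$ gives $EX^2\to\Sigma$. Taking sines and cosines shows that the characteristic function $c$ of any subsequential limit satisfies $c'(t)=-\Sigma t\,c(t)$. Hence $X\Rightarrow\mathcal N(0,\Sigma)$.

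For Hilbert-valued $T$, this argument applies to every continuous linear functional. For tightness, let $f$ be simple, and let $P$ project onto the finite-dimensional span of its values. By (10),
$$\limsup_nE\|(I-P)X\|^2\le\limsup_n\frac1n\sum_vE\|(I-P)\Delta_v\|^2\le|||\Delta-f|||^2.$$
The right side can be made arbitrarily small. Theorem 2 follows. ∎

## 5. Proofs of the limit laws

We need one standard fact about heavy-tailed sums.

**Lemma 10.** *Let $\zeta$ have index $\alpha\in(1,2)$ and scale $a_n$. For each $n$, let $(\zeta_j,Y_j)_{j\le n}$ be i.i.d., with $\zeta_j\sim\zeta$ and $\|Y_j\|\le C\zeta_j$ in a separable Hilbert space. Suppose that $nP((\zeta_1,Y_1)/a_n\in\cdot)$ converges weakly to $\nu(dr,dy)$ on each set $\{r>r_0\}$, $r_0>0$. Then, with $\Pi$ Poisson of intensity $\nu$,*
$$a_n^{-1}\Big(\sum_j(Y_j-EY_j),\ \max_j\zeta_j\Big)\Rightarrow\Big(\int y\,d(\Pi-\nu),\ r_{\max}\Big).$$
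*Also $E(\sum_j\zeta_j^2)^{1/2}=O(a_n)$.*

*Proof.* By Karamata's theorem,
$$\frac n{a_n^2}E[\zeta^2;\zeta\le ra_n]\to\frac{\alpha r^{2-\alpha}}{2-\alpha},\qquad\frac n{a_n}E[\zeta;\zeta>ra_n]\to\frac{\alpha r^{1-\alpha}}{\alpha-1}.$$
Taking $r=1$ gives the last claim. The points with $\zeta_j>r_0a_n$ converge to the restriction of $\Pi$. The means of their sums converge too, since the second limit gives uniform integrability. By the first limit, the normalized centred sum of the other terms has second moment $O(r_0^{2-\alpha})$. Let $r_0\downarrow0$. ∎

### Proof of Theorem 3(a)

Take $T=(\#\{i:D_i>k\})_{k\ge0}\in\ell^2$. Then
$$\Delta_v(k)=1\{D_v>k\}+Z_v(k),\qquad\Delta_{ij}(k)=A_{ij}\big(1\{D_i=k+1\}+1\{D_j=k+1\}\big).$$
These are functions of $2$-balls, with $\|\Delta_v\|_2\le2D_v$ and $\|\Delta_e\|_2\le2$. Since $d\in L^2$, the variables $D_1^2$ are uniformly integrable. Ball sizes are tight, so restricting to balls of bounded size shows that $T$ is quasi-local. Theorem 2 gives the CLT.

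To identify $\Sigma$, we use the Poisson branching process local limit [3]. In that limit, given the root position $\xi$, the $Z(k)$ are independent Poisson variables with means $\phi^\infty_k(\xi)$, and their sum is $D$.

Let $J(k,l)=E[\phi_k^\infty\mathsf p_l]$, which is the double integral in the statement. Apply the Poisson identity $E[Z(k)g(D)\mid\xi]=\phi_k^\infty\,E[g(D+1)\mid\xi]$. The vertex part of $\hat V/n$ then has limit
$$\mathrm{Cov}\big(1\{D>k\}+\phi_k^\infty,\ 1\{D>l\}+\phi_l^\infty\big)+2J(k,l)+1\{k=l\}E\phi_k^\infty.$$
The edge part equals $n^{-1}\sum_vZ_v(k)(1\{k=l\}+1\{D_v=l+1\})$, and has limit $1\{k=l\}E\phi_k^\infty+J(k,l)$. Subtracting gives the formula. ∎

### Proof of Theorem 3(b)

We may assume $p\le2$. Put $\mu(x)=n\rho^p\int w(x,y)^pdy$ and $\mathcal R=\{\mu\le\epsilon\}$. Then
$$\lambda_2\le\mu,\qquad0\le n\rho d-\lambda\le\mu,\qquad E\mu=O(n^{1-p}).$$
Since $2-p<1/\alpha$, we have $n^{2-p}(\log n)^C=o(a_n)$ for every $C$. In particular $nP(\xi_1\notin\mathcal R)=o(a_n)$. Also $\phi_k\le2d$, so $\sigma=O(a_n)$ by Lemma 10. As $\sqrt n=o(a_n)$, Theorem 1 gives
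$$E\|N-EN+\mathbb S[\phi]\|_\infty=o(a_n).$$

On $\mathcal R$, Le Cam's inequality shows that $b(x)$ is within $2n\bar W(x)^2\le2\epsilon$ in $\ell^1$ of a Poisson law with mean $(1+o(1))d(x)+O(\epsilon)$, uniformly in $x$. The Poisson mass function is $\ell^1$-Lipschitz in its mean $m$, and its $\ell^2$ norm is at most $C(1+m)^{-1/4}$. Treating bounded and large $d(x)$ separately gives $\sup_{\mathcal R}\|b(x)-\mathsf p(x)\|_2\to0$.

We also have $\int|(n-1)W(x,y)-w(x,y)|\,dx\le o(1)d(y)+\mu(y)$. Finally, $\|\mathsf p(x)\|_2=o(1)$ uniformly on $\{d>\log n\}$. These three estimates give
$$\|\phi(y)-\phi^\infty(y)\|_2\le o(1)d(y)+e(y),\qquad e(y)=\mu(y)+\int_{\mathcal R^c\cap\{d\le\log n\}}w(x,y)\,dx.\tag{11}$$
Here $Ee(\xi)\le Cn^{1-p}(\log n)^{26}=o(a_n/n)$.

By (11) we can write $\phi=Y+Y'$ with $\|Y-\phi^\infty\|_2\le o(1)d$ and $\|Y'\|_2\le e$. Then $E\|\mathbb S[Y']\|_2=o(a_n)$. Lemma 10 applies to the pairs $(d(\xi_j),Y(\xi_j))$. By hypothesis, their limiting intensity is the image of $\alpha r^{-\alpha-1}dr\,\Gamma(d\gamma)$ under $(r,\gamma)\mapsto(r,r\gamma)$.

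For the maximum degree, note that
$$\max_j|D_j-(n-1)\rho\,d(\xi_j)|\le\Big(\sum_j(D_j-E[D_j\mid\xi_j])^2\Big)^{1/2}+\sum_j\mu(\xi_j)=o_P(a_n).$$
This proves the joint convergence.

**The centring.** Let $\rho=1/n$. The total variation distance between $\mathrm{Bin}(n-1,\bar W)$ and $\mathrm{Poisson}(d)$ is at most $2\bar W+d-\lambda$. Its mean is at most $2\|w\|_{L^1}/n+E(w-n)_+$. For $w\in L^p$ with $1<p<2$, this is $o(n^{1-p})$. Taking $p=3/2$ in (a), and the given $p$ in (b), proves the last assertion. ∎

### Proof of Theorem 4

**Step 1: linearization.** Take $\mathcal R=\{\rho\theta\le n^{-\delta/2}\}$. Uniformly over $z$ and $0\le\rho s\le n^{-\delta/2}$,
$$\partial_s\bar W(s,z)=\rho\,E[\theta'S(z,z');\ \rho s\theta'S(z,z')<1]=\rho\bar S(z)(1+o(1)).\tag{12}$$
Choose $p\in(1,2]$ with $E\theta^p<\infty$. On $\mathcal R$ we have $\lambda_2/\lambda\le C(\rho\theta)^{p-1}\le\epsilon$ for large $n$. Off $\mathcal R$ we have $\lambda\ge cn^{1-\delta/2}$, so $nP(\xi_1\notin\mathcal R,D_1\le n^{1-\delta})\to0$ by Chernoff's bound. Thus Theorem 1, with $k^*=n^{1-\delta}$, has error $o(\sqrt n+\sigma)$.

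**Step 2: a Hilbert space representation.** Let $\mathbb H$ be the space of functions $f(s,z)$, absolutely continuous in $s\ge\theta_0$, with norm
$$\|f\|^2=\int\Big(f(\theta_0,z)^2+\int_{\theta_0}^\infty(\partial_sf)^2ds\Big)dz<\infty.$$
Put $y^\tau_{r,z'}(s,z)=\min(rS(z,z'),1/(\tau s))$. Since $|\partial_sy(s,z)|\le y(\theta_0,z)/s$, we have $\|y^\tau_{r,z'}\|\le C\min(r,1/\tau)$. By dominated convergence, $y^\tau_{r,z'}$ is continuous in $(r,\tau)\in(0,\infty)\times[0,\infty)$.

For $f\in\mathbb H$, let $\tilde f(s,z)=sh(s)f(s,z)$, extended by zero for $s<\theta_0$. By Cauchy–Schwarz and the assumptions on $h$, the function $\tilde f(\cdot,z)$ is continuous, and
$$|\tilde f(s,z)|\le c_f(z)(1+s)^{-1/2},\qquad\int c_f\,dz\le C\|f\|.\tag{13}$$
With $k=\lfloor n\rho t\rfloor$, define
$$K_nf(t)=(n-1)\rho\iint_{\rho s\le n^{-\delta/2}}\tilde f(s,z)\,b_k(s,z)\,ds\,dz,\qquad Kf(t)=\int\frac{\tilde f(t/\bar S(z),z)}{\bar S(z)}\,dz.$$
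Put $Y(\xi)=y^\rho_{\theta,z}$. Then $\phi_k(\xi)=K_nY(\xi)(t)$ and $Ky^\tau=\Psi^\tau$.

We claim that the operators $K_n:\mathbb H\to\ell^\infty[0,\infty)$ are uniformly bounded, and that $K_nf\to Kf$ for each $f$. For fixed $z$, substitute $\beta=\bar W(s,z)$. If $k\le n-2$, then $(n-1)b_k\,d\beta$ is the $\mathrm{Beta}(k+1,n-1-k)$ law. If $k>n-2$, then $b_k=0$. By (12),
$$\rho\,ds=\frac{(1+o(1))\,d\beta}{\bar S(z)},\qquad s=\frac{(1+o(1))\,\beta}{\rho\bar S(z)}.$$
Uniform boundedness now follows from (13).

Under the Beta law, $\beta/\rho$ has mean $t+O(1/(n\rho))$ and variance $O((1+t)/(n\rho))$. Uniform continuity of $\tilde f(\cdot,z)$ gives convergence of the inner integral, uniformly for bounded $t$. For large $t$, both that integral and its limit are small, by (13) and Chebyshev's inequality. Dominated convergence in $z$ proves the claim.

Consequently, for any normalization $c_n$,
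$$\mathbb S[Y]/c_n\Rightarrow\mathcal Z\ \text{ in }\mathbb H\quad\text{implies}\quad\mathbb S[\phi](\lfloor n\rho\,\cdot\rfloor)/c_n\Rightarrow K\mathcal Z.$$
Moreover $\sigma\le CE(\sum_j\min(\theta_j,1/\rho)^2)^{1/2}$. All the limits below vanish as $t\to\infty$, so multiplying by the cutoff in $X_n$ does not change them.

**Step 3: case (ii).** Here $Y/a_n=y^{\rho a_n}_{\theta/a_n,z}$. Lemma 10 gives $\mathbb S[Y]/a_n\Rightarrow\int y^\tau d(\Pi-\nu)$ and $\sigma=O(a_n)$. The terms $\mathcal E$ and $\mathbb S[B]$ are $O_P(\sqrt n)=o_P(a_n)$. This proves (ii).

**Step 4: case (iii).** Let $P_n=P(\theta>1/\rho)$ and $c_n=\sqrt{nP_n}/\rho$. Then $nP_n\to\infty$ and $\rho^2=o(P_n)$, so $\sqrt n=o(c_n)$. Jensen's inequality and Karamata's theorem give $\sigma=O(c_n)$.

The vectors $\rho Y=y^1_{\rho\theta,z}$ are bounded, and their mean is $O(\rho)$. Moreover,
$$P_n^{-1}E(\rho Y)^{\otimes2}\to\int(y^1)^{\otimes2}\,d\nu\quad\text{in trace norm}.$$
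Indeed, regular variation gives convergence on $\{\rho\theta>r_0\}$, and Karamata's theorem bounds the rest by $O(r_0^{2-\alpha})$. So the summands of $\mathbb S[Y]/c_n$ are uniformly $o(1)$, and its covariance converges in trace norm. The Lindeberg CLT in $\mathbb H$ proves (iii).

**Step 5: case (i).** Now $\sigma=O(\sqrt n)$, and $E\|Y-y^0_{\theta,z}\|^2\to0$ by dominated convergence. By the CLT in $\mathbb H$ and Step 2, the process $\mathbb S[\Psi^0]/\sqrt n$ is tight and
$$\mathbb S[\phi](\lfloor n\rho t\rfloor)=\mathbb S[\Psi^0](t)+o_P(\sqrt n)\quad\text{uniformly in }t.$$

Next, $D_1/(n\rho)-d(\xi_1)\to0$ in probability, and $d(\xi_1)$ has a continuous law. For every $\beta>0$, the quantity in Lemma 6 satisfies
$$\kappa\le\frac1n\sum_iP\Big(\Big|\frac{D_i}{n\rho}-d(\xi_i)\Big|>\beta\ \Big|\ \xi_1,\dots,\xi_n\Big)+\sup_t\frac1n\#\{i:|d(\xi_i)-t|\le\beta\}.$$
Hence $\kappa\to0$ in probability, and $E\|\mathcal E\|_\infty=o(\sqrt n)$.

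Finally, consider the normalized i.i.d. empirical processes of $D_j'/(n\rho)$ and of $d(\xi_j)$. Their distribution functions have the same continuous uniform limit, so both processes are asymptotically equicontinuous in mean with respect to that limit. Their difference has vanishing variance at each $t$. Its supremum therefore tends to zero in mean. By (3),
$$\mathbb S[B](\lfloor n\rho t\rfloor)=\mathbb S[1\{d\le t\}]+o_P(\sqrt n)\quad\text{uniformly in }t.$$
Tightness of the two remaining sums and the multivariate CLT prove (i).

**The cutoff.** By monotonicity, the omitted part of the process has expected supremum at most $2nP(D_1>n^{1-\delta})$. In case (ii) we have $1/\rho\ge ca_n$. Chernoff's and Potter's bounds then give
$$nP(D_1>n^{1-\delta})\le nP(\theta>ca_nn^{-\delta})+o(1)=O(n^{2\delta})=o(a_n).\qquad∎$$

## 6. Proof of Theorem 5

In each case we show that the estimated law converges weakly, in probability, to the limit law of the normalized statistic, and that this limit law is continuous. Convergence of the coverage follows, for either centring.

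**Finite variance.** Uniform integrability of $D_1^2$ gives $\max_iD_i=o_P(\sqrt n)$. So the first rule is used with probability tending to one. Since $\Sigma$ is positive semidefinite, $\|\hat V_+-\hat V\|_{\rm tr}\le\|\hat V-n\Sigma\|_{\rm tr}$. By Theorem 2, $\hat V_+/n\to\Sigma$ in trace norm, and the corresponding Gaussian laws converge on $\ell^2$.

The supremum norm of a vector in $\ell^2$ is attained at some coordinate. Each Gaussian coordinate is either zero or atomless, and $\Sigma(0,0)\ge J(0,0)>0$. Hence $\|\mathcal N(0,\Sigma)\|_\infty$ has a continuous law.

**Infinite variance.** By Theorem 3(b), the second rule is used with probability tending to one, and
$$\|N-EN\|_\infty/\max_iD_i\Rightarrow\|\mathcal Y_{\alpha,\Gamma}\|_\infty/r_{\max}.$$

Condition on the largest point of $\Pi$. Each coordinate of $\mathcal Y_{\alpha,\Gamma}$ is then either identically zero, or infinitely divisible with infinite Lévy measure and hence atomless. Since $\Gamma\ne\delta_0$, some coordinate is of the second kind. So the limit law is continuous.

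This law also depends weakly continuously on $(\alpha,\Gamma)$. The points with $r>r_0$ form a finite Poisson process, and the compensated sum of the others has second moment at most $\alpha r_0^{2-\alpha}/(2-\alpha)$. It remains to prove that $(\hat\alpha,\hat\Gamma)\to(\alpha,\Gamma)$ in probability.

Use the set $\mathcal R$ from the proof of Theorem 3(b), and condition on $\xi_1=y$. With $\mathbf e_k$ the unit vectors of $\ell^2$,
$$Z_1=\sum_{i\ge2}A_{i1}\,\mathbf e_{D_i-A_{i1}}.$$
The terms with $\xi_i\notin\mathcal R$ have total mean norm at most $2\int_{\mathcal R^c}w(x,y)\,dx$. By Hölder's inequality, the integral of this over $y$ is $O(n^{-c})$ for some $c>0$. In the other terms we make four successive replacements.

1. Replace $A_{i1}$ by $W(\xi_i,y)$. The mean square error is at most $\lambda(y)$, by conditional independence of these edges.
2. Replace $\mathbf e_{D_i-A_{i1}}$ by $\pi_{i1}$. The mean square error is at most $2\lambda(y)$, by (1) in each coordinate.
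3. Replace $\pi_{i1}$ by $b(\xi_i)$. The Efron–Stein inequality gives $E\|\pi^x-b(x)\|_2^2\le4\lambda_2(x)\le4\epsilon$ on $\mathcal R$. So the mean error is at most $2\sqrt\epsilon\,\lambda(y)$.
4. Replace the resulting i.i.d. sum by its mean $\phi(y)$. The mean square error is at most $\lambda(y)$.

Together with (11) and the binomial variance of $D_1$, this gives
$$E\big[\|Z_1-\phi^\infty(y)\|_2+|D_1-d(y)|\ \big|\ \xi_1=y\big]\le C\sqrt{d(y)}+o(1)d(y)+e'(y),\tag{14}$$
where $Ee'(\xi)=O(n^{-c})$.

Put $P_u=P(d(\xi)>u)$, so that $P_u=n^{-o(1)}$. Let $g(r,y)$ be bounded and Lipschitz on $[0,\infty)\times\ell^2$, and zero for $r\le1/2$. Consider
$$\frac1{nP_u}\sum_vg(D_v/u,\ Z_v/u).$$
By Chernoff's bound, the vertices with $d(\xi_v)\le u/8$ contribute at most $Ce^{-cu}/P_u=o(1)$ in mean. For the other vertices, replace $(D_v,Z_v)$ by $(d(\xi_v),\phi^\infty(\xi_v))$. By (14) and Karamata's theorem, the mean cost is at most
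$$\frac C{uP_u}E\big[\sqrt d+o(1)d+e';\ d>u/8\big]=o(1).$$

The resulting i.i.d. sum has variance $O(1/(nP_u))=o(1)$, and its mean tends to $\int g(r,r\gamma)\,d\nu$. Since $\nu$ does not charge $\{r=1\}$, the measures
$$\frac1{nP_u}\sum_{v:\,D_v>u}\delta_{(D_v/u,\ Z_v/D_v)}$$
converge weakly in probability to the restriction of $\nu$ to $\{r>1\}$. Hence $\hat\alpha\to\alpha$ and $\hat\Gamma\to\Gamma$. ∎
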